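\documentclass[11pt,reqno]{amsart}
\usepackage{amsfonts,amssymb}
\newcommand{\LM}{\mathcal LM}
\newcommand{\CF}{\overline{\mathcal C\mathcal F^{\mu}_{p,q}(g)}}
\newcommand{\R}{\mathbb R}
\newcommand{\inn}{\mathrm{in}}
\newcommand{\out}{\mathrm{out}}
\newcommand{\pf}{\par\medskip\noindent{\bf Proof.} }

\begin{document}
\title{A local approach to string topology operations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give an elementary proof of D.~Chataur's theorem that the homology
of the space of reduced Sullivan chord diagrams acts on the homology of
free loop spaces. Translating short pieces of loops in coordinate
charts shows that the maps defined on a varying diagram form a locally
flat subspace. Such a subspace has a unique Thom class. This class
defines the operations, and its uniqueness makes them compatible with
gluing.
\end{abstract}

\maketitle

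\section{Introduction}

Let $M$ be a closed oriented manifold of dimension $d$ and let $\LM$ be
its free loop space. String topology, begun by M.~Chas and D.~Sullivan
\cite{CS}, obtains operations on $H_*(\LM)$ by selecting the loops that
meet in a prescribed pattern and reconnecting them. R.~Cohen and
V.~Godin \cite{CG} attached such an operation to each Sullivan chord
diagram. D.~Chataur \cite{Ch} attached one to each homology class of
the space $\CF$ of reduced diagrams. This paper gives a simpler proof
of his theorem.

For one diagram, the loops that meet in the prescribed pattern form the
preimage of a diagonal under an evaluation map, and a Gysin morphism
comes from the diagonal. The difficulty is to let the diagram vary. A
point where three strands meet can break into two double points, with
any one of the three strands in the middle. So the pairs of points at
which one evaluates cannot be chosen continuously, even locally. Let us
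review how families have been treated so far.

\smallskip\noindent
- The proof in \cite{Ch} uses a Thom collapse map for the whole family,
for which it refers to \cite{CG}.

\smallskip\noindent
- V.~Godin \cite{Go} and A.~Kupers \cite{Ku} assemble local Thom
collapses into a map of spectra, keeping track of spaces of tubular
neighborhoods.

\smallskip\noindent
- K.~Poirier and N.~Rounds \cite{PR}, following Sullivan \cite{Su}, cap
with a Thom class and join nearby points by geodesics. With
G.~Drummond-Cole \cite{DPR} they treat a larger cell complex of
diagrams. They patch Thom classes over its cells, and they map trees
into $M$ by means of a straightening procedure and a generalized
geodesic construction. Composition is left aside in \cite{DPR}.

\smallskip\noindent
- A.~Bianchi \cite{Bi} builds a field theory for Poincar\'e duality
spaces on an $\infty$-category of graph cobordisms.

\smallskip
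The last three approaches also give results that we do not pursue, such
as operations on chains or larger spaces of parameters. For Chataur's
theorem, one local observation is enough. Near a vertex of the diagram,
read all the strands in one chart of $M$. In every nearby diagram these
strands are joined along a tree. Hence, up to a common translation,
there is exactly one way of translating them so that they meet as
prescribed. These translations are normal coordinates, and they depend
continuously on the diagram although the pairs of points do not. The
rest of the proof uses only excision, the Mayer--Vietoris sequence and
Tietze's theorem. It needs no tubular neighborhood, normal bundle,
transversality or Riemannian metric, and $M$ need not be smooth.

The closest earlier work is \cite{DPR}, with which we share the plan of
patching a Thom class and capping with it. N.~Hingston and N.~Wahl
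\cite{HW} avoid tubular neighborhoods in the same way for the loop
product and coproduct. Moving loops by cut-off functions is a local
form of a device of A.~Stacey \cite{St}, also used in \cite{Go,Ku}. Our
patching argument is the classical proof of the Thom isomorphism
\cite[\S10]{MS}, and the orientation of diagrams is Godin's \cite{Go}.

\medskip
Section 2 isolates the two properties of the space of diagrams that we
use. Section 3 constructs the normal coordinates and the Thom class. In
section 4 we define the operations and prove:

\medskip\noindent
{\bf Theorem:} {\it Let $M$ be a closed oriented manifold of dimension
$d$, let $q>0$ and put $\chi=2-2g-p-q$. There are morphisms
$$\mu_{n,p,q}(g):H_n(\CF)\longrightarrow
Hom\big(H_*(\LM^{\times p}),H_{*+\chi d+n}(\LM^{\times q})\big)$$
with the following properties.

i) On any family of diagrams that has a Thom collapse map, they are
given by this map, followed by the Thom isomorphism and by restriction
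to the outgoing boundary. For $n=0$ they are the operations of Cohen
and Godin. They include the loop product and the operator $\Delta$.

ii) They are compatible with renumbering, disjoint union and gluing of
diagrams, with the signs given in section 4.}

\medskip
In \cite{Ch} property ii) is expressed by saying that $H_*(\LM)$ is an
algebra over a prop. This wording needs care, because the gluing of two
reduced diagrams is not always defined (Remark \ref{partial}). We prove
ii) for all families on which it is defined.

\medskip\noindent
{\bf Conventions.} Homology is singular and integral. Any commutative
ring of coefficients would do, and over $\mathbb F_2$ no orientation is
needed. Loops are continuous; the Sobolev loops of \cite{Ch} form a
homotopy equivalent space \cite[Thm.~1.2.10]{Kl}. If $Z$ is closed in
$X$ and $U\subset X$, we write $H^*(U|Z)$ for $H^*(U,U-Z)$, and
likewise in homology. Products follow the sign rules of
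\cite[Ch.~VI]{Br}, so that $(a\cup b)\cap w=a\cap(b\cap w)$.

\section{Families of chord diagrams}

\subsection{Diagrams}
Let $C_p$ be the disjoint union of $p$ copies of $S^1=\R/\mathbb Z$, so
that $\LM^{\times p}=Map(C_p,M)$.

\subsubsection{\bf Definition}{\it A diagram $c$ with $p$ inputs and
$q$ outputs is a graph $\Gamma_c$ with continuous maps
$$C_p\stackrel{\inn}{\longrightarrow}\Gamma_c
\stackrel{\out}{\longleftarrow}C_q,$$
where $\inn$ is the quotient map identifying finitely many pairs of
points.}

\subsubsection{Chord systems}
A {\it node} of $c$ is a fiber of $\inn$ with at least two points. A
{\it chord} is an ordered pair $(x,y)$ of distinct points of one node.
Let $K_c$ be the kernel of the map $\R[C_p]\to\R[\Gamma_c]$ between the
vector spaces freely generated by the points. It is spanned by the
vectors $[x]-[y]$ of the chords, and its dimension is
$k=-\chi(\Gamma_c)$.

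A {\it chord system} is a list $\sigma=(x_i,y_i)_{1\leq i\leq k}$ of
chords whose vectors form a basis of $K_c$. Equivalently, it consists
of a spanning tree on each node. Equivalently again, it is a list of
exactly $k$ pairs that generates the identifications made by $\inn$.

An {\it orientation} of $c$ is an orientation of $K_c$. A chord system
is {\it positive} if it gives a positive basis; for $k=0$ the empty
list is positive. A {\it lift} of a point $t\in C_q$ is a point
$x\in C_p$ such that $\inn(x)=\out(t)$.

\subsubsection{\bf Definition}{\it A family over a separable metrizable
space $B$ is a collection $c=(c_b)_{b\in B}$ of oriented diagrams, with
the same $p$, $q$ and $k$, that has the following properties. Whenever
$b_n\to b$ in $B$ and $t_n\to t$ in $C_q$, there are, after passing to
a subsequence:

(F1) positive chord systems of the $c_{b_n}$ that converge in
$(C_p)^{2k}$ to a positive chord system of $c_b$;

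(F2) lifts of the $t_n$ for $c_{b_n}$ that converge to a lift of $t$
for $c_b$.}

\medskip
Families can be pulled back along continuous maps. Let us compare the
diagrams near a point $b_0\in B$. Let $S$ be the union of the nodes of
$c_{b_0}$. Choose disjoint open arcs $I_s\ni s$ for $s\in S$, and write
$\bar x=s$ when $x\in I_s$.

\subsubsection{\bf Lemma}\label{round}{\it There is an open
neighborhood $O$ of $b_0$ such that, for $b\in O$, every positive chord
system $\sigma=(x_i,y_i)$ of $c_b$ has its ends in $\bigcup I_s$, and
$\bar\sigma=(\bar x_i,\bar y_i)$ is a positive chord system of
$c_{b_0}$.}

\pf For $b$ near $b_0$ this holds for at least one $\sigma$, since a
sequence of exceptions tending to $b_0$ would contradict (F1). The ends
of this $\sigma$ exhaust the nodes of $c_b$. Hence $[x]\mapsto[\bar x]$
is defined on $K_{c_b}$, and it carries one positive basis to a
positive basis of $K_{c_{b_0}}$. It therefore does so for all positive
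bases. $\square$

\subsection{Reduced Sullivan diagrams}

\subsubsection{Recollections}
We follow \cite{CG,Ch}. A Sullivan chord diagram of type $(g;p,q)$ is a
connected fat graph made of $p$ disjoint circles and of disjoint trees
whose leaves lie on the circles. Its surface $\Sigma$ has genus $g$ and
$p+q$ numbered boundary cycles, and the circles are the $p$ incoming
ones. Collapsing each tree to a point gives a {\it reduced} diagram. A
point of $\CF$ is a reduced diagram with positive edge lengths and a
marked point on each boundary cycle. Parametrize the boundary cycles at
constant speed from their marked points, reading the outgoing ones
backwards. This gives a diagram in our sense, with $k=-\chi$, and
$\Sigma$ is the mapping cylinder of
$\inn\sqcup\out:C_p\sqcup C_q\to\Gamma_c$.

The space $\CF$ has the usual topology of metric fat graphs. If marked
points are counted as vertices, there are finitely many combinatorial
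types. Each type is a cell with the edge lengths as coordinates, and
the cells are attached by letting the edges of a forest shrink to
length zero. Thus $\CF$ is separable and metrizable. Every convergent
sequence has a subsequence of constant type whose edge lengths
converge, and its limit is obtained by collapsing the forest of edges
whose lengths tend to zero.

\subsubsection{Orientation}\label{orient}
A chord $(x,y)$ gives a path in the mapping cylinder $\Sigma$, which
goes from $x$ down to $\inn(x)$ and back up to $y$. The pair
$(\Sigma,C_p)$ is homotopy equivalent to the pair obtained by attaching
$k$ intervals to $C_p$ along a chord system. Hence these paths define
an isomorphism
$$K_c\cong H_1(\Sigma,C_p;\R).$$
Filter this space by the span of the outgoing circles and by the image
of $H_1(\Sigma;\R)$. As $q>0$, the successive quotients are:

\smallskip\noindent
- a space with the first $q-1$ outgoing circles as a basis;

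\noindent
- the first homology of the closed surface obtained by capping off
$\Sigma$, which is oriented by its symplectic intersection form;

\noindent
- the space $\widetilde H_0(C_p;\R)$, which is oriented by the
numbering of the inputs.

\smallskip\noindent
Taken in this order, they orient $c$.

\subsubsection{\bf Proposition}\label{taut}{\it The reduced diagrams
form a family over $\CF$.}

\pf Let $c_n\to c$ and $t_n\to t$. We may assume that the $c_n$ have
the same type and that their edge lengths converge. The preimages of
the vertices cut $C_p$ and $C_q$ into arcs, each of which is mapped
affinely onto an edge. The ends of these arcs converge, because they
are continuous functions of the edge lengths.

Choose a positive chord system $\sigma_1$ of $c_1$. Its points are ends
of arcs. The corresponding ends for $c_n$ form lists $\sigma_n$, which
converge to a list $\sigma$. The maps that are affine on edges and on
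arcs give homotopy equivalences from the surface of $c_1$ to those of
$c_n$ and of $c$. They have degree one on each boundary circle, so they
preserve the orientations of \ref{orient}. They carry the paths of
$\sigma_1$ to those of $\sigma_n$ and of $\sigma$. Hence $\sigma_n$ and
$\sigma$ are positive chord systems, which is (F1).

Along a subsequence, the $t_n$ lie in corresponding arcs, at fractions
$\theta_n\to\theta$ of their lengths. The edge below these arcs is also
covered by an incoming arc. The points at fraction $\theta_n$ of that
arc are lifts of the $t_n$, and they converge to a lift of $t$. This is
(F2). $\square$

\section{The Thom class}

\subsection{Loops defined on a diagram}
Fix a family $c$ over $B$. Put $m=kd$ and
$$X=B\times\LM^{\times p},\qquad
Z=\{(b,\gamma)\in X:\gamma=\gamma'\circ\inn_b
\text{ for some }\gamma':\Gamma_{c_b}\to M\}.$$
Restriction to the outputs is the map
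$$\rho:Z\longrightarrow B\times\LM^{\times q},\qquad
\rho(b,\gamma)=(b,\gamma'\circ\out_b).$$
A point $(b,\gamma)$ lies in $Z$ if and only if
$\gamma(x_i)=\gamma(y_i)$ for the chords of one chord system of $c_b$.
So $Z$ is closed by (F1). We have $\gamma'(\out_b(t))=\gamma(x)$ for
any lift $x$ of $t$. So $\rho$ is continuous by (F2). For $U\subset X$
we denote by $U_b$ the slice of $U$ over $b$.

Let $e\in H^d(\R^d|0)$ be the standard generator. The orientation of
$M$ gives a class $u\in H^d(M\times M|\Delta_M)$, where $\Delta_M$ is
the diagonal \cite[\S6.2]{Sp}. For each positive chart $V\cong\R^d$,
its restriction to $V\times V$ is the pull-back of $e$ by subtraction.
For a chord system $\sigma$ of $c_b$, let
$ev_\sigma:\LM^{\times p}\to(M\times M)^k$ be the evaluation at its
points, and put
$$\tau_\sigma=ev_\sigma^*(u^{\times k})\in H^m(X_b|Z).$$

\subsection{Normal coordinates}

\subsubsection{\bf Proposition}\label{flat}{\it Each point of $Z$ has
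an open neighborhood $W$ in $X$ with a homeomorphism over $B$
$$(\pi,\lambda):W\longrightarrow(W\cap Z)\times E,$$
where $E$ is an oriented vector space of dimension $m$, that sends each
$z\in W\cap Z$ to $(z,0)$. If $e_E$ is the positive generator of
$H^m(E|0)$, then $\lambda^*e_E$ agrees with $\tau_\sigma$ on $W_b$, for
all $b$ and all positive chord systems $\sigma$ of $c_b$.}

\pf Let $(b_0,\gamma_0)\in Z$ and let $S$ be the union of the nodes of
$c_{b_0}$. For each node $v$ choose a positive chart $V_v\cong\R^d$
around the point $\gamma_0(v)$. Choose disjoint closed arcs $J_s$
around the points $s\in S$, with $\gamma_0(J_s)\subset V_v$ for
$s\in v$. Choose continuous functions $\beta_s:C_p\to[0,1]$ that vanish
outside $J_s$ and equal $1$ on an open arc $I_s\ni s$. With $O$ as in
Lemma \ref{round}, put
\begin{align*}
W&=O\times\{\gamma:\gamma(J_s)\subset V_v
\text{ for all nodes $v$ and all }s\in v\},\\
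E&=\{a:S\to\R^d\ :\ \textstyle\sum_{s\in v}a(s)=0
\text{ for all nodes }v\}.
\end{align*}
The group $E$ acts continuously on $W$ by translating the strands. The
map $\gamma+a$ equals $\gamma+\beta_s\,a(s)$ on $J_s$, computed in the
chart $V_v$, and equals $\gamma$ elsewhere.

Let $(b,\gamma)\in W$ and let $\sigma=(x_i,y_i)$ be a positive chord
system of $c_b$. By Lemma \ref{round}, $\bar x_i$ and $\bar y_i$ lie in
one node of $c_{b_0}$, so $\gamma(x_i)$ and $\gamma(y_i)$ lie in the
chart of that node. We may therefore define, with values in $(\R^d)^k$,
$$\delta_\sigma(\gamma)=\big(\gamma(x_i)-\gamma(y_i)\big)_i,\qquad
D_\sigma(a)=\big(a(\bar x_i)-a(\bar y_i)\big)_i.$$
The linear map $D_\sigma:E\to(\R^d)^k$ is an isomorphism, because
$\bar\sigma$ is a spanning tree on each node. Since all the
$\bar\sigma$ are positive, any two of these isomorphisms differ by a
matrix $A\otimes I_d$ with $\det A>0$. We orient $E$ so that they all
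preserve orientation. Now
$$(b,\gamma)\in Z\iff\delta_\sigma(\gamma)=0,\qquad\quad
\delta_\sigma(\gamma+a)=\delta_\sigma(\gamma)+D_\sigma(a).$$
Hence there is exactly one $a\in E$ with $(b,\gamma-a)\in Z$, namely
$$\lambda(b,\gamma)=D_\sigma^{-1}\delta_\sigma(\gamma).$$
In particular this vector does not depend on $\sigma$.

Let $(b_n,\gamma_n)\to(b,\gamma)$ in $W$. By (F1), along a subsequence
we may compute $\lambda$ with chord systems $\sigma_n\to\sigma$. Then
$D_{\sigma_n}=D_\sigma$ for large $n$, and
$\delta_{\sigma_n}(\gamma_n)\to\delta_\sigma(\gamma)$. Since every
convergent sequence has such a subsequence, $\lambda$ is continuous.

Put $\pi(b,\gamma)=(b,\gamma-\lambda(b,\gamma))$. Then $(\pi,\lambda)$
is a homeomorphism, with inverse $((b,\gamma),a)\mapsto(b,\gamma+a)$.
On $W_b$ we have
$\lambda^*e_E=\delta_\sigma^*(e^{\times k})=\tau_\sigma$. $\square$

\subsection{Patching}

\subsubsection{\bf Proposition}\label{thom}{\it There is exactly one
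class $\tau\in H^m(X|Z)$ that restricts to $\tau_\sigma$ on $X_b$, for
all $b$ and all positive chord systems $\sigma$ of $c_b$. In particular
$\tau_\sigma$ depends only on $b$.}

\pf Call an open set $U\subset X$ {\it good} if

\smallskip\noindent
- $H^i(U|Z)=0$ and $H^i(U_b|Z)=0$ for all $i<m$ and all $b$, and

\noindent
- exactly one class of $H^m(U|Z)$ agrees with all the $\tau_\sigma$ on
the slices $U_b$.

\smallskip\noindent
Call $U$ {\it small} if it lies in $X-Z$ or in one of the sets $W$ of
Proposition \ref{flat}.

Small sets are good. This is clear if $U\subset X-Z$. If $U\subset W$,
put $Y=U\cap Z$. The open subsets $U$ and $Y\times E$ of $W$ both meet
$Z$ in $Y$. Excision to their intersection gives
$$H^i(U|Z)\cong H^i\big(Y\times(E,E-0)\big)\cong H^{i-m}(Y).$$
In the same way $H^i(U_b|Z)\cong H^{i-m}(Y_b)$, compatibly with
restriction. This proves the vanishing. The class $\lambda^*e_E$ has
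the required restrictions, and it is the only one because
$H^0(Y)\to\prod_bH^0(Y_b)$ is injective.

Suppose that $U$, $V$ and $U\cap V$ are good. The Mayer--Vietoris
sequence gives the vanishing for $U\cup V$ and an exact sequence
$$0\to H^m(U\cup V|Z)\to H^m(U|Z)\oplus H^m(V|Z)\to H^m(U\cap V|Z).$$
The same holds on each slice. The classes of $U$ and $V$ agree on
$U\cap V$ by uniqueness, so they come from a unique class on $U\cup V$.
The sequences of the slices show that it has the required restrictions.
Thus $U\cup V$ is good. By induction on $n$, a union of $n$ small sets
is good, since $(U_1\cup\dots\cup U_{n-1})\cap U_n$ is a union of $n-1$
small sets.

Finally $X$ is second countable, so it is an increasing union of good
open sets $U^{(n)}$. In Milnor's exact sequence
$$0\to{\varprojlim}^1H^{i-1}(U^{(n)}|Z)\to H^i(X|Z)\to
\varprojlim H^i(U^{(n)}|Z)\to0$$
the first term vanishes for $i\leq m$, and the same holds on each
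slice. Hence $X$ is good. $\square$

\section{String topology operations}

\subsection{Definition of the operations}
Capping with $\tau$ gives a class in any neighborhood of $Z$. It
remains to extend $\rho$ to such a neighborhood.

\subsubsection{\bf Lemma}\label{ext}{\it Let $Z$ be closed in a
metrizable space $X$, and let $T$ be compact and metrizable. Every
continuous map $Z\to Map(T,M)$ extends to an open neighborhood of $Z$.
Any two extensions are homotopic relative to $Z$ on a smaller open
neighborhood.}

\pf The manifold $M$ is a retract of an open set $\Omega\subset\R^N$
\cite[Appendix E]{Br}. By Tietze's theorem the adjoint map
$Z\times T\to M$ extends to a map $X\times T\to\R^N$. Since $T$ is
compact, the points $x$ such that $\{x\}\times T$ is sent into $\Omega$
form an open neighborhood of $Z$. There we compose with the retraction.
For two extensions, apply the same argument to the linear homotopy
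between them, with $T\times[0,1]$ in place of $T$. $\square$

\subsubsection{\bf Definition}{\it Let $c$ be a family over $B$. Extend
$\rho$ to a map $R:U\to B\times\LM^{\times q}$ over $B$, where $U$ is
an open neighborhood of $Z$. Let $\Phi_c$ be the composite
$$H_*(X)\to H_*(X|Z)\cong H_*(U|Z)
\stackrel{\tau\cap}{\longrightarrow}H_{*-kd}(U)
\stackrel{R_*}{\longrightarrow}H_{*-kd}(B\times\LM^{\times q}).$$
For $\alpha\in H_n(B)$ and $x\in H_*(\LM^{\times p})$ put
$$\mu_c(\alpha)(x)=pr_*\Phi_c(\alpha\times x)
\in H_{*-kd+n}(\LM^{\times q}).$$}

\noindent
We abbreviate the composite to $\Phi_c(w)=R_*(\tau\cap w)$. Shrinking
$U$ does not change it, by naturality of the cap product. By Lemma
\ref{ext} it is therefore independent of $U$ and $R$.

For the family of Proposition \ref{taut} we have $k=-\chi$, and we
define $\mu_{n,p,q}(g)=\mu_c$. These are the morphisms of the Theorem.

\subsubsection{\bf Proposition}\label{nat}{\it a) For a continuous map
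$f:B'\to B$ we have
$\Phi_c\,(f\times1)_*=(f\times1)_*\,\Phi_{f^*c}$. Hence
$\mu_c(f_*\alpha)=\mu_{f^*c}(\alpha)$.

b) Renumbering the inputs or the outputs of $c$ composes $\Phi_c$ with
the corresponding permutation of factors. Reversing the orientation of
$c$ multiplies $\Phi_c$ by $(-1)^d$.

c) Let $c$ and $c'$ be families over $B$ and $B'$. Orient their
disjoint union, a family over $B\times B'$, by the chord systems
$(\sigma,\sigma')$. Then
$$\Phi_{c\sqcup c'}(w\times w')
=(-1)^{k'd|w|}\,\Phi_c(w)\times\Phi_{c'}(w').$$}

\pf By Proposition \ref{thom}, a Thom class can be recognized on the
slices. In a) it is therefore $(f\times1)^*\tau$, and in c) it is
$\tau\times\tau'$. In b) it is the permuted class, or $(-1)^d\tau$,
since reversing one chord multiplies $\tau_\sigma$ by $(-1)^d$. As
extensions we take the pull-back of $R$ in a), the map $R$ with its
factors permuted in b), and $R\times R'$ in c). The formulas are then
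the usual rules for the cap product. $\square$

\subsection{Comparison with the Thom collapse}
We prove part i) of the Theorem. For a single diagram, with $S$ the
union of its nodes, the subspace $Z$ is the preimage of a diagonal of
$M^S$. Cohen and Godin use the normal bundle and the Thom class pulled
back from this diagonal. The diagonal is the transverse intersection of
the $k$ diagonals given by a chord system $\sigma$, so their Thom
class, oriented by $\sigma$, is $\tau_\sigma$.

A Thom collapse map for a family comes from an open neighborhood $U$ of
$Z$ which is, over $B$, an oriented vector bundle $\nu:U\to Z$, and
whose Thom class is the preceding one on each slice. By Proposition
\ref{thom} this Thom class is $\tau$. We may take $R=\rho\nu$, and then
$$\Phi_c(w)=\rho_*\,\nu_*(\tau\cap w).$$
This is the collapse, followed by the Thom isomorphism and by $\rho_*$.
When $B$ is a point it is the operation of \cite{CG}. In \cite{Ch} a
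homology class is written as $f_*(a\cap[P])$, with $P$ a closed
oriented manifold and $f:P\to\CF$, and this composite is formed over
$P$. By Proposition \ref{nat} a) the result is our operation, up to the
sign convention for the order of the factors.

Two examples complete the proof of i).

\smallskip\noindent
- For the figure eight whose chord joins the base points of its two
inputs, $\tau=(ev_0\times ev_0)^*u$ and $\rho$ is the concatenation of
loops. The operation is the loop product, up to the conventional sign
(see \cite{CJ} and \cite{HW}).

\smallskip\noindent
- Take $B=S^1$, $\Gamma_{c_\theta}=S^1$, $\inn=id$ and
$\out_\theta(t)=t+\theta$. Then $k=0$, $\tau=1$ and $\rho$ is the
rotation of loops. Hence $\mu_c([S^1])=\Delta$.

\subsection{Gluing}

\subsubsection{Composable diagrams}
Let $c$ have $p$ inputs and $q$ outputs, and let $c'$ have $q$ inputs
and $r$ outputs. The glued diagram $c'\circ c$ has the graph
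$\Gamma_c\cup_{C_q}\Gamma_{c'}$, the inputs of $c$ and the outputs of
$c'$. Let $\sigma$ and $\sigma'$ be positive chord systems of $c$ and
$c'$. Replace each point of $\sigma'$ by a lift for $c$, and call the
resulting list $\hat\sigma'$. Then $(\hat\sigma',\sigma)$ generates the
identifications of $c'\circ c$.

We call $c$ and $c'$ {\it composable} if their Euler characteristics
add under gluing, as they do for surfaces. This means that
$(\hat\sigma',\sigma)$ is a chord system, and we declare it positive.
Other choices change this basis by a block triangular matrix of
positive determinant, because lifts are well defined in
$\R[C_p]/K_c$.

Let $c$ and $c'$ be families over $B$ that are composable at each
point. Then $c'\circ c$ is a family. For (F1), apply (F1) to $c$ and to
$c'$, and then (F2) for $c$ to each point of the chord systems of $c'$.
For (F2), take lifts of lifts.

\subsubsection{\bf Proposition}\label{glue}{\it For composable families
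over $B$ we have $\Phi_{c'\circ c}=\Phi_{c'}\Phi_c$.}

\pf We mark the data of $c'$ by a prime and those of $c'\circ c$ by two
primes. We have $Z''=Z\cap R^{-1}(Z')$, and $R'R$ extends $\rho''$ to
$R^{-1}(U')$. We claim that
$$\tau''=R^*\tau'\cup\tau\quad\text{in }H^*(U|Z'')\cong H^*(X|Z'').$$
By Proposition \ref{thom} it is enough to check this on a slice $U_b$.
The maps $ev_{\sigma'}R$ and $ev_{\hat\sigma'}$ from $U_b$ to $M^{2k'}$
agree on $Z_b$. By Lemma \ref{ext}, with $T$ finite, they are joined on
an open neighborhood $N$ of $Z_b$ by a homotopy $h$ relative to $Z_b$.
Since $h$ is constant in time on $Z_b$, the class
$h^*(u^{\times k'})\cup\tau_\sigma$ lies in
$$H^*\big(N\times[0,1]\,\big|\,Z''_b\times[0,1]\big).$$
Its restrictions to the two ends are therefore equal. They are
$R^*\tau_{\sigma'}\cup\tau_\sigma$ and $\tau_{(\hat\sigma',\sigma)}$,
which proves the claim. The projection formula now gives
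$$\Phi_{c'\circ c}(w)=R'_*R_*\big(R^*\tau'\cap(\tau\cap w)\big)
=R'_*\big(\tau'\cap R_*(\tau\cap w)\big)=\Phi_{c'}\Phi_c(w).
\quad\square$$

\subsubsection{\bf Corollary}\label{prop}{\it Let $c$ and $c'$ be
families over $B$ and $B'$, and suppose that $c_b$ and $c'_{b'}$ are
composable for all $b$ and $b'$. For $\alpha\in H_*(B)$ and
$\alpha'\in H_*(B')$ we have
$$\mu_{c'\circ c}(\alpha'\times\alpha)
=(-1)^{kd|\alpha'|}\,\mu_{c'}(\alpha')\circ\mu_c(\alpha).$$}

\pf Pull both families back to $B'\times B$ and apply Proposition
\ref{glue}. The pull-back of $c$ has Thom class $1\times\tau$, so it
sends $\alpha'\times\alpha\times x$ to
$(-1)^{kd|\alpha'|}\alpha'\times\Phi_c(\alpha\times x)$. Then apply
Proposition \ref{nat} a) to $c'$ and to the projection
$B'\times B\to B'$. $\square$

\subsubsection{The case of reduced diagrams}
To glue reduced diagrams, or disjoint unions of them, one rescales the
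incoming circles of $c'$ to the lengths of the outgoing cycles of $c$,
and one forms $c'\circ c$. Whenever the result is a reduced diagram
representing the glued surface, the pair is composable.

The rescaling does not affect the operations. Indeed, linear
interpolation of the edge lengths gives a family over $B\times[0,1]$,
and its two ends have the same $\Phi$ by Proposition \ref{nat} a). On a
continuous family of glued reduced diagrams, the orientation of
\ref{orient} and the glued orientation both satisfy (F1). By Lemma
\ref{round} they differ by a locally constant sign $\varepsilon$. So
Proposition \ref{glue} and Corollary \ref{prop} hold for the morphisms
$\mu_{n,p,q}(g)$, with the extra factor $\varepsilon^d$. The same
remark applies to renumbering. Together with Proposition \ref{nat} this
proves part ii), and the Theorem. $\square$

\subsubsection{\bf Remark}\label{partial}
Cacti, the reduced diagrams with $g=0$ and $q=1$, are always
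composable. Indeed the chords of a cactus join the components of a
disjoint union of cacti along a tree, so each of them lowers the Euler
characteristic by one. Corollary \ref{prop} thus applies without
restriction to the cacti operad, from which the Batalin--Vilkovisky
structure comes \cite{CJ}.

In general the restriction cannot be dropped, as is noted in \cite{DPR}
for unreduced diagrams. Let $c$ be the figure eight with two inputs and
$\out(0)=\out(1/2)$. Let $c'_\eta$ have one input, two outputs and the
chord $(\eta,1/2-\eta)$. For $\eta=0$ the glued graph is $\Gamma_c$,
whose Euler characteristic is $-1$, while that of the glued surface is
$-2$. For small $\eta>0$ the pair is composable, but the glued graph
has a cycle whose length tends to $0$ with $\eta$. So gluing has no
continuous extension to $\eta=0$ among reduced diagrams.

\end{document}
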